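\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\wap}{\operatorname{wap}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vnten}{\overline\otimes}
\newcommand{\scten}{\stackrel{\operatorname{sc}}{\otimes}}
\newcommand{\M}{{\textsf{M}}}
\newcommand{\N}{{\textsf{N}}}

\begin{document}

\title{Greatest $C^*$-subalgebras and weak almost periodicity\\ for Fourier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daws stated that the weakly almost periodic elements of any Hopf von Neumann algebra contain a greatest $C^*$-subalgebra, and asked when they are themselves a $C^*$-algebra. We show that the statement fails already for group von Neumann algebras, and we solve both problems for every locally compact group $G$ which is amenable, or almost connected, or contains a discrete copy of $\mathbb F_2$. For such $G$, the weakly almost periodic functionals on $A(G)$ contain a greatest $C^*$-subalgebra if and only if they form a $C^*$-algebra, if and only if $G$ is amenable and has an open abelian subgroup. Otherwise they contain at least continuum many maximal $C^*$-subalgebras. The main tool is a family of asymptotic embeddings, compatible with the action of the Fourier algebra, of matrices over a group $C^*$-algebra into that same algebra.
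\end{abstract}

\section{Introduction}

The weakly almost periodic functions on a locally compact group form a $C^*$-algebra, and this is what makes them the source of a compactification. For a Hopf von Neumann algebra $(\M,\Delta)$ the corresponding space is $\wap(\M_*)$, consisting of those $x\in\M$ for which $\omega\mapsto(\omega\otimes\operatorname{id})\Delta(x)$ is weakly compact. It is a $C^*$-algebra if $\M$ is commutative, see \cite{dawswap}, or more generally subhomogeneous, \cite{rundefac}. The oldest non-commutative case is $\M=VN(G)$, with predual the Fourier algebra $A(G)$, which goes back to Dunkl and Ramirez, \cite{dr}, and Granirer, \cite{gran}. Here we write $\wap(\widehat G)$ for $\wap(A(G))$. Hu proved in \cite{hu} that $\wap(\widehat G)$ is a $C^*$-algebra when $G$ is amenable and has an open abelian subgroup.

In \cite{daws}, Daws introduced a $C^*$-algebra $A\scten B$ of non-commutative separately continuous functions. Its main application, \cite[Theorem~5.1]{daws}, asserts that
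\[ \wap(\M,\Delta)=\{x\in\M : x,\ x^*x,\ xx^*\in\wap(\M_*)\} \]
is always a $C^*$-algebra, and so is the greatest one inside $\wap(\M_*)$. In \cite[Section~7]{daws} he asks when it is all of $\wap(\M_*)$, and singles out the dual of the free group $\mathbb F_2$.

The proof in \cite{daws} identifies $\wap(\M,\Delta)$ with the $C^*$-algebra $\mc W$ of elements whose coproduct comes from $\M\scten\M$. Faal, Khosravi and Ebrahimi Vishki, \cite{fke}, have recently constructed a Hopf von Neumann algebra for which this identification fails. They also show that $\mc W$ is greatest among those $C^*$-subalgebras of $\wap(\M_*)$ on which the separately continuous lift of $\Delta$ is multiplicative. The failure of the identification does not in itself exclude a greatest $C^*$-subalgebra, and one could still hope for one in the motivating case of locally compact quantum groups.

We show that there is usually none. If $G$ is any locally compact group which has no open abelian subgroup, or which contains a discrete copy of $\mathbb F_2$, then $\wap(\widehat G)$ has at least continuum many maximal $C^*$-subalgebras, and $\wap(VN(G),\Delta)$ is not even a linear space. This is Theorem~\ref{thm:main}. It leads to Theorem~\ref{thm:class}: for groups which are amenable, or almost connected, or contain a discrete $\mathbb F_2$, the conclusion of Daws's theorem holds precisely under Hu's hypothesis, and then $\mc W$ is the whole of $\wap(\widehat G)$. In particular, among amenable groups Hu's condition is necessary as well as sufficient. A greatest $C^*$-subalgebra exists for a connected group exactly when it is abelian, for a compact group exactly when it is virtually abelian, and for a discrete linear group exactly when it is amenable. The question about $\mathbb F_2$ has a negative answer.

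After fixing notation, we state the main theorems in Section~\ref{sec:main}. Section~\ref{sec:towers} introduces certain asymptotic embeddings, which we call towers, and uses them to produce incompatible $C^*$-subalgebras. In Section~\ref{sec:groups} we build towers for compact groups and for semidirect products $\mathbb R^d\rtimes\mathbb R$, and reduce to these two cases. Free groups need a different argument, given in Section~\ref{sec:free}. The last section describes the groups which our results do not cover.

\section{Preliminaries}

Inner products $(\cdot|\cdot)$ are linear in the first variable, and $\theta_{\xi,\eta}$ is the operator $\alpha\mapsto(\alpha|\eta)\xi$. For $A(G)$, $B(G)$ and $VN(G)$ we refer to \cite{eymard}. The left regular representation, of $G$ or of its measure algebra $M(G)$, is $\lambda$. We define
\[ \ip{u\cdot x}{a}=\ip{x}{ua},\qquad \ip{\nu\cdot x}{a}=\nu(a\cdot x)
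\qquad (x\in VN(G),\ a\in A(G),\ u\in B(G),\ \nu\in VN(G)^*). \]
Thus $u\cdot\lambda(\sigma)=\lambda(u\sigma)$ for $\sigma\in M(G)$. An element $x$ lies in $\wap(\widehat G)$ when its orbit map $a\mapsto a\cdot x$ is weakly compact. It is equivalent that $\mu(\nu\cdot x)=\nu(\mu\cdot x)$ for all $\mu,\nu\in VN(G)^*$, see \cite[Lemma~3.6]{daws}. It is also equivalent that the two iterated limits of $\ip{x}{u_jv_k}$ agree whenever they exist, for bounded sequences $(u_j),(v_k)$ in $A(G)$.

The space $\wap(\widehat G)$ is a closed self-adjoint $A(G)$-submodule. It contains $C^*_r(G)$, \cite{dr}, and is stable under multiplication by each $\lambda(g)$. For a closed subgroup $H$, restriction maps $A(G)$ onto $A(H)$, \cite{herz}, and so inside $VN(G)$ we have
\begin{equation}\label{eq:sub} \wap(\widehat H)=VN(H)\cap\wap(\widehat G). \end{equation}

Now let $S$ be amenable and put $\C=C^*(S)=C^*_r(S)$. This algebra is nuclear, with dual $B(S)$. We extend each $u\in B(S)$ strictly continuously to the multiplier algebra $M(\C)\subseteq VN(S)$, and write $u(z)$ for its value at $z$. The constant function $\one$ gives the trivial representation. Let $UC$ be the closed linear span of $A(S)\cdot VN(S)$. It is a unital $C^*$-algebra, \cite[Proposition~2]{gran2}, and $\C\subseteq UC\subseteq M(\C)$, see \cite[Theorem~2.4]{runde}. Let $\C^\perp$ be the annihilator of $\C$ in $UC^*$.

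By Leptin's theorem $A(S)$ has a contractive approximate identity $(a_i)$, and $a_i\cdot z\to z$ for $z\in UC$. If $u\in B(S)$, then $z\mapsto\lim_i\ip{z}{ua_i}$ is a norm-preserving extension of $u$ from $\C$ to $UC$. Such an extension from an ideal is unique, whence
\begin{equation}\label{eq:strict}
u(a\cdot z)=\ip{z}{ua}\qquad(u\in B(S),\ a\in A(S),\ z\in VN(S)).
\end{equation}
The element $\nu\cdot z$ depends only on $\nu|_{UC}$, and (\ref{eq:strict}) says that the two possible meanings of $u\cdot z$ agree. As $\nu\cdot(a\cdot z)=a\cdot(\nu\cdot z)$, we also obtain
\begin{equation}\label{eq:central}
\nu\cdot z\in UC,\qquad u(\nu\cdot z)=\nu(u\cdot z),\qquad (uv)(z)=v(u\cdot z)
\end{equation}
for $z\in UC$, $\nu\in UC^*$ and $u,v\in B(S)$.

\begin{lemma}\label{lem:crit}
Let $S$ be amenable and let $z\in UC$.
\begin{enumerate}
\item If $\mu(\nu\cdot z)=\nu(\mu\cdot z)$ for all $\mu,\nu\in\C^\perp$, then $z\in\wap(\widehat S)$.
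\item If $\nu\cdot(zz^*)\in\C$ for all $\nu\in\C^\perp$, then $z\,UC$ and $UC\,z^*$ are contained in $\wap(\widehat S)$.
\item Let $\iota:S\to G$ be a continuous homomorphism, and let $\iota_*:M(\C)\to VN(G)$ be the $*$-homomorphism induced by $\lambda\circ\iota$. If $z\in\wap(\widehat S)$, then $\iota_*(z)\in\wap(\widehat G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows from (\ref{eq:central}), because $UC^*=B(S)\oplus\C^\perp$. If $\mu,\nu\in\C^\perp$ are states, then $y\mapsto\mu(\nu\cdot y)$ is a state of $UC$. In the situation of the second claim it vanishes at $zz^*$, and hence on $z\,UC$ and $UC\,z^*$. As $\C^\perp$ is spanned by states, the first claim applies.

Finally, for $u\in A(G)$, (\ref{eq:central}) gives $u\cdot\iota_*(z)=\iota_*((u\circ\iota)\cdot z)$. If $\|u\|\leq1$, then $(u\circ\iota)\cdot z=\lim_i((u\circ\iota)a_i)\cdot z$ lies in the closure of $\{a\cdot z:a\in A(S),\|a\|\leq1\}$, which is weakly compact.
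\end{proof}

\section{Greatest subalgebras, and separate continuity}\label{sec:main}

To show that $\wap(\widehat G)$ is not an algebra, one element $x$ with $x^*x\notin\wap(\widehat G)$ would do. To exclude a greatest $C^*$-subalgebra we must control all the words in our elements.

\begin{definition}
An \emph{incompatible family} for $G$ is a set $X\subseteq VN(G)$, of cardinality the continuum, such that $C^*(x)\subseteq\wap(\widehat G)$ for each $x\in X$, while $x^*y\notin\wap(\widehat G)$ for distinct $x,y\in X$.
\end{definition}

Given such a family, Zorn's lemma places each $x\in X$ in a maximal $C^*$-subalgebra of $\wap(\widehat G)$, and these subalgebras are distinct. Moreover $X\subseteq\wap(VN(G),\Delta)$, so the identity $4x^*y=\sum_{n=0}^3i^{-n}(x+i^ny)^*(x+i^ny)$ shows that $\wap(VN(G),\Delta)$ is not a linear space.

\begin{theorem}\label{thm:main}
Let $G$ be a locally compact group which has no open abelian subgroup, or which contains a discrete copy of $\mathbb F_2$. Then there is an incompatible family for $G$.
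\end{theorem}

The proof occupies the next three sections. Our families will be indexed by a fixed set $\Sigma\subseteq\{\pm1\}^{\mathbb N}$ of coset representatives for the countable subgroup of eventually constant sequences. So $\Sigma$ has the cardinality of the continuum, and for distinct $\epsilon,\epsilon'\in\Sigma$ the sequence $(\epsilon_k\epsilon'_k)$ takes both values infinitely often.

We first deduce the classification. Following \cite{daws}, let $SC(\M\times\M)$ consist of the elements of $\M^{**}\vnten\M^{**}$ all of whose slices lie in $\M$. Those $z$ with $z,z^*z,zz^*\in SC(\M\times\M)$ form a $C^*$-algebra $\M\scten\M$, \cite[Theorem~3.4]{daws}. The canonical $*$-homomorphism $\M^{**}\vnten\M^{**}\to\M\vnten\M$ restricts to a bijection $\theta_{sc}$ from $SC(\M\times\M)$ onto the elements with weakly compact slice maps, \cite[Proposition~3.7]{daws}. These results do not depend on the identification discussed in the introduction. They show that
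\[ \mc W=\{x\in\M:\Delta(x)\in\theta_{sc}(\M\scten\M)\} \]
is a $C^*$-algebra contained in $\wap(\M_*)$.

\begin{theorem}\label{thm:class}
Let $G$ be a locally compact group which is amenable, or almost connected, or contains a discrete copy of $\mathbb F_2$, and let $\M=VN(G)$. The following are equivalent:
\begin{enumerate}
\item $\wap(\widehat G)$ contains a greatest $C^*$-subalgebra;
\item $\wap(\M,\Delta)$ is a linear space;
\item $\wap(\M,\Delta)=\wap(\widehat G)$;
\item $\wap(\widehat G)$ is a $C^*$-algebra;
\item $\wap(\widehat G)=\mc W$;
\item $G$ is amenable and has an open abelian subgroup.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (5)$\Rightarrow$(4)$\Rightarrow$(3)$\Rightarrow$(2) and (4)$\Rightarrow$(1). If (1) or (2) holds, then by Theorem~\ref{thm:main} the group has an open abelian subgroup and no discrete $\mathbb F_2$. An open subgroup of an almost connected group has finite index, so in every case (6) follows.

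That (6)$\Rightarrow$(4) is Hu's theorem; we check the slightly stronger (6)$\Rightarrow$(5). Let $H$ be an open abelian subgroup and put $\N=VN(H)$. As $\N$ is commutative, $SC(\N\times\N)$ is a $C^*$-algebra, see \cite{dawswap} and \cite[Section~3]{daws}. It therefore equals $\N\scten\N$, which is contained in $\M\scten\M$. Hence $\wap(\widehat H)\subseteq\mc W$. Also $\lambda(G)\subseteq\mc W$, as $\Delta(\lambda(g))=\lambda(g)\otimes\lambda(g)$.

Let $x\in\wap(\widehat G)$. If $u\in A(G)$ is supported in a coset $gH$, then $\lambda(g)^*(u\cdot x)\in\wap(\widehat H)$ by (\ref{eq:sub}), so $u\cdot x\in\mc W$. Thus $u\cdot x\in\mc W$ for compactly supported $u$, and then for all $u\in A(G)$. For a bounded approximate identity $(a_i)$ we have $a_i\cdot x\to x$ weak$^*$, and hence weakly, by weak compactness. So $x\in\mc W$.
\end{proof}

By the Tits alternative, Theorem~\ref{thm:class} applies to every discrete linear group.

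\section{Towers}\label{sec:towers}

The following classical picture may help; compare the use of sparse sets in \cite{chou}. If $(n_k)$ increases rapidly, then the indicator function of $\{n_j+n_k:j<k\}$ is weakly almost periodic on $\mathbb Z$, but this is destroyed by attaching the sign $(-1)^k$ to $n_j+n_k$. We shall construct $x,y$ for which $x^*x=y^*y$ resembles the first function and $x^*y$ resembles the second. Matrix units will let us make $xx^*=yy^*$ so small that Lemma~\ref{lem:crit}(2) applies.

Throughout this section $S$ is a second countable amenable group, $\C=C^*(S)$, and $\iota:S\to G$ is a continuous homomorphism. Put $E_r=C_0(0,1]\otimes\mathbb M_r\otimes\C$, with $B(S)$ acting on the last factor. Let $t$ be the identity function on $(0,1]$, and let $(e_{ij})_{0\leq i,j<r}$ be the matrix units. We abbreviate $t^m\otimes e_{ij}\otimes c$ to $t^me_{ij}\otimes c$.

\begin{definition}
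A \emph{tower of height $r$} for $\iota$ is a net of completely positive contractions $\Theta_\alpha:E_r\to\C$, together with functions $v_\alpha=\omega_\alpha\circ\iota$, where $\omega_\alpha\in A(G)$ is a state, such that the following hold, with convergence in norm:
\begin{itemize}
\item[(T1)] $\Theta_\alpha(bb')-\Theta_\alpha(b)\Theta_\alpha(b')\to0$ for $b,b'\in E_r$;
\item[(T2)] $u\cdot\Theta_\alpha(b)-\Theta_\alpha(u\cdot b)\to0$ for $b\in E_r$, $u\in B(S)$;
\item[(T3)] $c\,\Theta_\alpha(b)\to0$ for $b\in E_r$, $c\in\C$;
\item[(T4)] $v_\alpha(\Theta_\alpha(t^2e_{00}\otimes c))\to\one(c)$ for $c\in\C$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:tower}
If $\iota$ has towers of every height, then there is an incompatible family for $G$.
\end{proposition}
\begin{proof}
Fix a strictly positive contraction $h\in\C$, a positive contraction $p\in\C$ with $\one(p)=1$, and a dense sequence $(u_n)$ in $A(S)$.

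\smallskip\noindent\emph{Step 1: the construction.}
Let $0<\delta\leq1$, and let $g:[0,1]\to[0,1]$ be continuous, zero near $0$, and one on $[\delta/2,1]$. By (T3), $g(h)$ asymptotically annihilates $\Theta_\alpha(b)$ on both sides. For fixed $\alpha$, a function $g'$ of the same kind, equal to one on the support of $g$, can be chosen so that $g'(h)$ is nearly a unit for finitely many given elements $\Theta_\alpha(b)$. Then $f=g'-g$ has compact support in $(0,\delta)$, and $f(h)\Theta_\alpha(\cdot)f(h)$ is close to $\Theta_\alpha$ on these elements. So maps of this form satisfy any finitely many instances of (T1), (T2) and (T4) to any desired accuracy.

We may therefore recursively choose numbers $1=\delta_1>\delta_2>\cdots\to0$, functions $f_k$ with compact support in $(\delta_{k+1},\delta_k)$, completely positive contractions $\Theta_k:E_k\to f_k(h)\C f_k(h)$, and states $v_k=\omega_k\circ\iota$, subject to the conditions below. Write
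\[ p_k=\Theta_k(te_{00}\otimes p),\qquad Q_k=\sum_{1\leq j<k}p_j^2,\qquad
b_k=\sum_{1\leq j<k}te_{j0}\otimes p_j,\qquad \psi_{k,m}(c)=\Theta_k(t^{2m}e_{00}\otimes c). \]
Notice that $Q_k$ and $b_k$ are known before $\Theta_k$ is chosen. For every word $b$ of length at most $2k$ in $b_k$, $b_k^*$ and $te_{00}\otimes p$, we require that:
\begin{itemize}
\item[(a)] $\Theta_k(b)$ is within $2^{-k}$ of the product of the images of the letters of $b$;
\item[(b)] $\|u\cdot\Theta_k(b)-\Theta_k(u\cdot b)\|\leq2^{-k}$ for $u\in\{u_j,v_j:j<k\}$.
\end{itemize}
We also require that:
\begin{itemize}
\item[(c)] $|v_k(\psi_{k,1}(c))-\one(c)|\leq2^{-k}$ for $c\in\{p^2\}\cup\{v_j\cdot Q_k:j<k\}$.
\end{itemize}

The maps $\Theta_k$ have mutually orthogonal ranges. Hence $\|b_k\|\leq1$, and
\[ b_k^*b_k=t^2e_{00}\otimes Q_k,\qquad b_kb_k^*=\sum_{1\leq j<k}t^2e_{jj}\otimes p_j^2,\qquad b_k^2=0. \]
For a bounded sequence $d_k\in E_k$, the sum $\sum_k\Theta_k(d_k)$ converges strictly in $M(\C)$, because $\delta_k\to0$. It has norm at most $\sup_k\|d_k\|$, and it lies in $\C$ if $\|d_k\|\to0$. Put
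\[ x_k=\Theta_k(b_k),\qquad x_\epsilon=\sum_k\epsilon_kx_k\quad(\epsilon\in\Sigma),\qquad Q=\sum_kp_k^2. \]
Fix $\epsilon$, let $x=x_\epsilon$, and write $\equiv$ for equality modulo $\C$. For $u=u_n$ the errors in (a) and (b) are summable. So, modulo $\C$, we may move both products and the action of $u_n$ inside the maps $\Theta_k$ in these sums. By continuity, the resulting congruences hold for all $u\in A(S)$.

\smallskip\noindent\emph{Step 2: $Q$ and $x$ lie in $UC$.}
We have $a_i\cdot Q-Q\equiv\sum_k\psi_{k,1}(a_i\cdot p^2-p^2)$, and the right side tends to $0$. So $Q\in UC$. For $u=u_n$ we have
\[ u\cdot b_k-b_k=\sum_{1\leq j<k}te_{j0}\otimes\Theta_j\big(te_{00}\otimes(u\cdot p-p)\big)+\sum_{1\leq j<k}te_{j0}\otimes r_j, \]
where $r_j\in\C$ does not depend on $k$ and $\sum_j\|r_j\|<\infty$. By orthogonality the first sum has norm at most $\|u\cdot p-p\|$. Acting by $a_i-\one$, we find that
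\[ \limsup_i\sup_k\|a_i\cdot b_k-b_k\|\leq2\|u\cdot p-p\|. \]
The right side can be made arbitrarily small. As $a_i\cdot x-x\equiv\sum_k\epsilon_k\Theta_k(a_i\cdot b_k-b_k)$, it follows that $x\in UC$.

\smallskip\noindent\emph{Step 3: $x\,UC$ and $UC\,x^*$ lie in $\wap(\widehat S)$.}
Let $\nu\in\C^\perp$ and extend it to $M(\C)$. Define a bounded functional on $\ell^\infty(\C)$ by
\[ \phi((c_j))=\nu\Big(\sum_k\Theta_k\Big(\sum_{1\leq j<k}t^2e_{jj}\otimes c_j\Big)\Big). \]
Then $\ip{\nu\cdot(xx^*)}{u}=\phi((u\cdot p_j^2)_j)$ for $u\in A(S)$. Write $\phi((c_j))=\sum_jw_j(c_j)+\phi'((c_j))$, where $w_j\in B(S)$, $\sum_j\|w_j\|<\infty$, and $\phi'$ vanishes on null sequences. Define $w\in B(S)$ by $w(c)=\phi'((\psi_{j,1}(c))_j)$. Since $u\cdot p_j^2-\psi_{j,1}(u\cdot p^2)\to0$, we get
\[ \nu\cdot(xx^*)=\sum_jw_j\cdot p_j^2+w\cdot p^2\in\C. \]
Now apply Lemma~\ref{lem:crit}(2).

\smallskip\noindent\emph{Step 4: $z=(x^*x)^m$ lies in $\wap(\widehat S)$ for each $m\geq1$.}
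Choose continuous $g_k:[0,1]\to[0,1]$ which is one on $[\delta_k,1]$, and zero on an interval containing $0$ and the support of $f_k$. Then $(g_k(h))$ is an approximate identity for $\C$. Moreover $g_k(h)$ is a unit for the range of $\Theta_j$ if $j<k$, and annihilates it if $j\geq k$. Define a contraction $\psi$ on $M(\C)$ by $\psi(y)=\sum_k\psi_{k,m}(g_k(h)y)$. We claim that
\begin{equation}\label{eq:shift}
u\cdot Q^m\equiv\psi(u\cdot p^{2m}),\qquad u\cdot z\equiv\psi(u\cdot Q^m)\qquad(u\in A(S)).
\end{equation}
It suffices to take $u=u_n$. Then $r_j=u\cdot p_j^{2m}-\psi_{j,m}(u\cdot p^{2m})$ is a norm summable sequence in $\C$. As $g_k(h)c\to c$ for $c\in\C$, this gives the first congruence. It also shows that
\[ g_k(h)(u\cdot Q^m)-u\cdot Q_k^m=g_k(h)\sum_jr_j-\sum_{j<k}r_j\longrightarrow0. \]
As $u\cdot z\equiv\sum_k\psi_{k,m}(u\cdot Q_k^m)$, the second congruence follows.

Given $\nu\in\C^\perp$, extend it to $M(\C)$, and write the restriction of $\nu\circ\psi$ to $UC$ as $\nu^0+\nu^1$, with $\nu^0\in B(S)$ and $\nu^1\in\C^\perp$. By (\ref{eq:shift}),
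\[ \nu\cdot Q^m=\nu^0\cdot p^{2m}\in\C,\qquad \nu\cdot z=\nu^0\cdot Q^m+\nu^1\cdot Q^m. \]
The first formula, applied to $\nu^1$, shows that $\nu^1\cdot Q^m\in\C$. So for $\mu\in\C^\perp$, using (\ref{eq:central}),
\[ \mu(\nu\cdot z)=\mu(\nu^0\cdot Q^m)=\nu^0(\mu\cdot Q^m)=(\mu^0\nu^0)(p^{2m}). \]
This is symmetric in $\mu$ and $\nu$, and Lemma~\ref{lem:crit}(1) applies.

\smallskip\noindent\emph{Step 5: the family.}
By (a) we have $x^2\in\C$. A word in $x$ and $x^*$ therefore lies in $\C$, or begins with $x$, or ends with $x^*$, or is a power of $x^*x$. Hence $C^*(x)\subseteq UC\cap\wap(\widehat S)$, and so $C^*(\iota_*(x))\subseteq\wap(\widehat G)$ by Lemma~\ref{lem:crit}(3).

Let $j<k$. By (a), (b) and (c), the number $(v_jv_k)(x_k^*x_k)=v_k(v_j\cdot(x_k^*x_k))$ is within $3\cdot2^{-k}$ of
\[ \one(v_j\cdot Q_k)=v_j(Q_k)\geq v_j(p_j^2)\geq1-2\cdot2^{-j}. \]
On the other hand $\sum_l(v_jv_k)(x_l^*x_l)\leq1$. As $x_\epsilon^*x_{\epsilon'}=\sum_l\epsilon_l\epsilon'_lx_l^*x_l$, we conclude that
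\[ \big|\ip{\iota_*(x_\epsilon^*x_{\epsilon'})}{\omega_j\omega_k}-\epsilon_k\epsilon'_k\big|\leq10\cdot2^{-j}\qquad(j<k). \]
If $\epsilon\neq\epsilon'$, let one index run through $\{l:\epsilon_l\epsilon_l'=1\}$ and the other through its complement. Since $\omega_j\omega_k=\omega_k\omega_j$, the two iterated limits, along subsequences for which they exist, are $1$ and $-1$. So $\iota_*(x_\epsilon^*x_{\epsilon'})\notin\wap(\widehat G)$, and $\{\iota_*(x_\epsilon):\epsilon\in\Sigma\}$ is an incompatible family.
\end{proof}

\section{Groups without open abelian subgroups}\label{sec:groups}

\subsection{For compact groups}

Let $S$ be compact, with normalised Haar measure. For a representation $\pi$ on $H_\pi$, let $d_\pi$ be its dimension and let $\tr=d_\pi^{-1}\Tr$. The subspace in the next lemma is a quantum error-correcting code. Its construction adapts an argument of Knill, Laflamme and Viola, \cite{klv}; the extra point is that we need the scalars which appear to be given by the trace.

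\begin{lemma}\label{lem:code}
Let $\rho$ be a finite-dimensional self-conjugate representation of $S$ containing the trivial representation, let $\mc P$ be the span of its coefficients, and let $r\in\mathbb N$. For every irreducible $\pi$ of sufficiently large dimension there is an $r$-dimensional subspace $E\subseteq H_\pi$ with
\[ \int_Sk(g)\pi(g)c\pi(g)^*\,dg=\tr(c)\Big(\int_Sk\Big)1\qquad(k\in\mc P,\ c\in\mc B(E)\subseteq\mc B(H_\pi)). \]
\end{lemma}
\begin{proof}
Let $n=\dim\mc P$. Let $\mc V\subseteq\mc B(H_\pi)$ be the sum of the isotypic components of $\operatorname{Ad}\pi$ belonging to the non-trivial constituents $\sigma$ of $\rho$. It is self-adjoint and consists of operators of trace zero. The multiplicity of $\sigma$ in $\pi\otimes\overline\pi$ equals that of $\pi$ in $\sigma\otimes\pi$, which is at most $d_\sigma$. So $\dim\mc V\leq n$.

It suffices to find $E$ such that each member of $\mc V$ compresses to zero on $E$. Indeed, for constant $k$ the formula is Schur's lemma. If $\int k=0$, then pairing the left side with $X\in\mc B(H_\pi)$ gives $\Tr(cT)$, where $T=\int k(g)\pi(g)^*X\pi(g)\,dg\in\mc V$. We may assume that $\mc V\neq0$.

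For a basis $(T_i)$ of $\mc V$, orthonormal with respect to $\tr$, the sum $\sum T_i^*T_i$ does not depend on the basis. It is thus invariant, and so equals $(\dim\mc V)1$. Hence $\|T\|^2\leq n\tr(T^*T)$ for $T\in\mc V$. Put $\delta=1/(4n)$. If $T\in\mc V$ is self-adjoint of norm one, then
\[ \tr(T_+)=\tfrac12\tr|T|\geq\tfrac12\tr(T^2)\geq2\delta. \]
So the spectral subspace of $T$ for $[\delta,1]$ has dimension at least $\delta d_\pi$.

Let $R_1,\dots,R_L$ be a $\delta/2$-net in the unit sphere of the self-adjoint part of $\mc V$, with $L\leq(1+4/\delta)^n$. If $\delta d_\pi>rL(n+1)$, we can successively choose unit vectors $\eta_{il}$, for $0\leq i<r$ and $1\leq l\leq L$, such that $(R_l\eta_{il}|\eta_{il})\geq\delta$ and $\eta_{il}$ is orthogonal to $(\mathbb C1+\mc V)\eta$ for every vector $\eta$ chosen earlier.

Fix $i$. Each non-zero self-adjoint $T\in\mc V$ has $(T\eta_{il}|\eta_{il})>0$ for some $l$. By the separation theorem there are $s_{il}\geq0$ with $\sum_ls_{il}=1$ and $\sum_ls_{il}(T\eta_{il}|\eta_{il})=0$ for all $T\in\mc V$. The vectors $\xi_i=\sum_ls_{il}^{1/2}\eta_{il}$ are orthonormal, and $(T\xi_i|\xi_j)=0$ for all $i,j$ and $T\in\mc V$. Let $E$ be their span.
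\end{proof}

\begin{proposition}\label{prop:compact}
Let $S$ be a second countable compact group whose irreducible representations have unbounded dimension. Then the identity map of $S$ has towers of every height.
\end{proposition}
\begin{proof}
Fix $r$. Our net is indexed by finite sets $F$ of irreducible representations. Let $\mc T_F$ be the span of the coefficients of members of $F$, so that $\lambda(\mc T_F)$ is a finite-dimensional direct summand of $\C$. Choose $\rho$ in Lemma~\ref{lem:code} containing $\sigma$ and $\sigma\otimes\overline{\sigma'}$ for all $\sigma,\sigma'\in F$. Take $\pi$ and $E$ as there, with also $d_\pi>d_\sigma d_{\sigma'}$ for all $\sigma,\sigma'\in F$. Identify $\mc B(E)$ with $\mathbb M_r$ using an orthonormal basis $(\xi_i)$.

For $a\in\mc B(E)$ put $\phi_a(g)=d_\pi\Tr(a\pi(g)^*)$. If $a=\theta_{\xi,\eta}$ and $a'=\theta_{\xi',\eta'}$, then
\[ \phi_a(h)\phi_{a'}(h^{-1}g)=d_\pi^2\big(\pi(h)\theta_{\xi',\eta}\pi(h)^*\xi\,\big|\,\pi(g)\eta'\big). \]
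So the lemma, and linearity, give
\begin{equation}\label{eq:code}
\int_Sk(h)\phi_a(h)\phi_{a'}(h^{-1}g)\,dh=\phi_{aa'}(g)\int_Sk\qquad(k\in\mc P,\ a,a'\in\mc B(E)).
\end{equation}
Taking $k(h)=f(h)f'(h^{-1}g)$, we see that $(f\phi_a)*(f'\phi_{a'})=(f*f')\phi_{aa'}$ for $f,f'\in\mc T_F$. Also $(f\phi_a)^*=f^*\phi_{a^*}$. Hence $a\otimes\lambda(f)\mapsto\lambda(f\phi_a)$ is a $*$-homomorphism $\mathbb M_r\otimes\lambda(\mc T_F)\to\C$. Let $\Theta_F$ be its composition with evaluation at $t=1$ and the projection of $\C$ onto $\lambda(\mc T_F)$.

Then (T1) holds exactly. For trigonometric polynomials $u,f$ we have $u\cdot\lambda(f\phi_a)=\lambda(uf\phi_a)$, and $f,uf\in\mc T_F$ for large $F$. So (T2) follows by density. As $\pi$ does not occur in $\sigma\otimes\sigma'$ for $\sigma,\sigma'\in F$, every member of $F$ vanishes on the range of $\Theta_F$, which gives (T3). Finally let $v_F(g)=(\pi(g)\xi_0|\xi_0)$. Taking $a=a'=e_{00}$ and $g=e$ in (\ref{eq:code}) yields $\int f\phi_{e_{00}}v_F=\int f$ for $f\in\mc T_F$, which gives (T4).
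\end{proof}

The next lemma will remove the countability assumption. Let $K$ be a closed normal subgroup of a compact group $G$, and define $P:A(G)\to A(G/K)\subseteq A(G)$ by $Pu(g)=\int_Ku(gk)\,dk$. Its adjoint $P^*:VN(G/K)\to VN(G)$ is an injective $*$-homomorphism.

\begin{lemma}\label{lem:lift}
For $z\in VN(G/K)$, we have $z\in\wap(\widehat{G/K})$ if and only if $P^*z\in\wap(\widehat G)$.
\end{lemma}
\begin{proof}
As $P$ is the identity on the subalgebra $A(G/K)$, the ``if'' part follows from the double limit criterion. For the converse, recall Clifford's theorem: an irreducible representation $\sigma$ of $G$ restricts on $K$ to a multiple of the sum of a single $G$-orbit $\gamma$ of irreducible representations. Accordingly $A(G)$ is an $\ell^1$-sum of subspaces $A_\gamma$, and $P(A_\gamma A_{\gamma'})=0$ unless $\gamma'=\overline\gamma$. So the orbit map of $P^*z$ is the direct sum of uniformly bounded maps $T_\gamma:A_\gamma\to A_{\overline\gamma}^*$.

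Fix $\sigma$ lying over $\gamma$ with multiplicity $m$, and let $d$ be the common dimension of the members of $\gamma$. For $u\in A_\gamma$, the orthogonality relations on $K$ give
\[ \sum_{i,j}\sigma_{ij}(g)P(\overline{\sigma_{ij}}u)(g)=\int_K\overline{\Tr\sigma(k)}\,u(gk)\,dk=\frac md\,u(g). \]
Hence $P(uv)=\frac dm\sum_{i,j}P(\overline{\sigma_{ij}}u)P(\sigma_{ij}v)$ for $v\in A(G)$. Thus $T_\gamma$ is a finite sum of maps factoring through the orbit map of $z$, and so is weakly compact. The $\ell^2$-direct sum of the $T_\gamma$ is then weakly compact, as is seen by taking second adjoints. The orbit map of $P^*z$ goes from an $\ell^1$-sum to an $\ell^\infty$-sum, and so factors through this $\ell^2$-direct sum.
\end{proof}

\subsection{For semidirect products}

Here the natural maps take values in the measure algebra. The variable $t$ allows us to cut them down to $\C$, in the manner of Connes and Higson, \cite{ch}. We regard iterated limits as limits along a single net, in the usual way. Let $E_r^0$ be the dense $*$-subalgebra of $E_r$ spanned by the elements $t^me_{ij}\otimes\lambda(f)$ with $m\geq1$ and $f\in C_c(S)$.

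\begin{lemma}\label{lem:cut}
Let $S$ and $\iota$ be as in Section~\ref{sec:towers}. Suppose that $\Phi_\alpha:E^0_r\to\lambda(M(S))$ are linear $*$-preserving maps with $\limsup_\alpha\|\Phi_\alpha(b)\|\leq\|b\|$ which, with suitable $v_\alpha$, satisfy (T1)--(T4) on $E_r^0$. Then $\iota$ has a tower of height $r$.
\end{lemma}
\begin{proof}
There is an approximate identity of $\C$ consisting of positive contractions $\kappa_\gamma=\lambda(k_\gamma)$, where the $k_\gamma$ are probability densities with supports shrinking to $e$. After taking convex combinations, we may assume that it is quasi-central in $M(\C)$, \cite{arveson}. We take limits first in $\gamma$ and then in $\alpha$.

In the $C^*$-algebra of bounded nets in $M(\C)$ modulo null nets, $(\Phi_\alpha)$ defines a $*$-homomorphism $\Phi$ on $E_r$, and $(\kappa_\gamma)$ defines a positive contraction $\kappa$ commuting with its range. Together they give a $*$-homomorphism on $C_0(0,1]\otimes E_r$. Composing with $t\mapsto t\otimes t$, we obtain a $*$-homomorphism on $E_r$ with
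\[ t^me_{ij}\otimes c\longmapsto\Phi(t^me_{ij}\otimes c)\kappa^m. \]
Its values are represented by nets in $\C$. As $E_r$ is separable and nuclear, the Choi--Effros theorem, \cite{ce}, lifts it to a net of completely positive contractions $E_r\to\C$.

Conditions (T1) and (T3) are clear, and (T4) holds because $\kappa_\gamma\to1$ strictly. Each $u\in B(S)$ is uniformly continuous, so $u\cdot(\lambda(\sigma)\kappa_\gamma^m)-(u\cdot\lambda(\sigma))\kappa_\gamma^m\to0$ for $\sigma\in M(S)$. This gives (T2).
\end{proof}

\begin{proposition}\label{prop:solv}
Let $S=\mathbb R^d\rtimes\mathbb R$, and let $\iota:S\to G$ be a continuous homomorphism with non-abelian image. Then $\iota$ has towers of every height.
\end{proposition}
\begin{proof}
Put $N=\mathbb R^d$, and write elements of $S$ as $g_sw$ with $s\in\mathbb R$ and $w\in N$. Left Haar measure is $ds\,dw$. Let $\lambda_s=\lambda(g_s)$, and regard $C^*(N)=C_0(\widehat N)$ as a subalgebra of $M(\C)$. For $f\in C_c(S)$ we have
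\[ \lambda(f)=\int\lambda_sF_s\,ds,\qquad\text{where}\quad F_s=\int_Nf(g_sw)\lambda(w)\,dw\in C^*(N). \]
Let $H$ be the closure of $\iota(N)$. As $\iota(S)$ is not abelian, there is a character $\chi_0$ of $H$ such that $\chi=\chi_0\circ\iota|_N$ is not fixed by the action of $\mathbb R$. The stabiliser of $\chi$ is then countable. Fix $r$. We use only those $\delta>0$, all but countably many, for which $I=(\delta/r)\mathbb Z$ meets this stabiliser trivially. Partition $I$ into the sets $I_i=\delta(\mathbb Z+i/r)$, for $0\leq i<r$. We shall compose three $*$-preserving maps.

Firstly, represent $S$ on $L^2(\mathbb R;L^2(S))$ by
\[ (\rho(g_{s'})\zeta)(s)=\zeta(s-s'),\qquad(\rho(w)\zeta)(s)=\lambda_s^*\lambda(w)\lambda_s\zeta(s). \]
As $S$ is amenable, $\rho$ gives a representation of $\C$. Let $\beta$ be multiplication by $\beta(s)=\max(0,1-|s|/L)$. Then $\|[\beta,\rho(g_sw)]\|\leq|s|/L$, so $\beta$ asymptotically commutes with $\rho(\C)$ as $L\to\infty$. Therefore the maps
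\[ \Lambda_L(t^me_{ij}\otimes c)=e_{ij}\otimes\beta^{m/2}\rho(c)\beta^{m/2} \]
are asymptotically multiplicative and asymptotically contractive on $E_r^0$. For $c=\lambda(f)$, the second factor is the integral operator with kernel
\[ K(s,s')=(\beta(s)\beta(s'))^{m/2}\,\lambda_{s'}^*F_{s-s'}\lambda_{s'}, \]
which belongs to $C_c(\mathbb R^2,C^*(N))$.

Secondly, for any $K\in C_c(\mathbb R^2,C^*(N))$ define a finitely supported $I\times I$ matrix over $C^*(N)$ by
\[ D_\delta(e_{ij}\otimes K)=\delta\sum_{s\in I_i,\ s'\in I_j}e_{ss'}\otimes K(s,s'). \]
Identify the basis vector of $\ell^2(I)$ at $\delta(l+i/r)$ with the normalised indicator function of $[l\delta,(l+1)\delta)$ in the $i$th summand of $\mathbb C^r\otimes L^2(\mathbb R)$. By uniform continuity of $K$, we then have $D_\delta(e_{ij}\otimes K)\to e_{ij}\otimes K$ in norm as $\delta\to0$. So $D_\delta$ is asymptotically multiplicative and isometric.

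Thirdly, let $\gamma_n$ be the automorphism $F\mapsto\overline\chi^{\,n}\cdot F$ of $C^*(N)$, and put
\[ \Psi_n(e_{ss'}\otimes F)=\lambda_s\gamma_n(F)\lambda_{s'}^*. \]
On $\widehat N\cong\mathbb R^d$, the functions $\gamma_n(F)$ and $\lambda_s\gamma_n(F')\lambda_s^*$ are translates of fixed $C_0$-functions, by $n$ times $\chi$ and $n$ times its image under $g_s$ respectively. Hence, as $n\to\infty$,
\begin{equation}\label{eq:apart}
\|\gamma_n(F)\lambda_s\gamma_n(F')\|\to0\qquad(F,F'\in C^*(N),\ s\in I\setminus\{0\}).
\end{equation}
So on each finite matrix algebra over $C^*(N)$ the maps $\Psi_n$ are asymptotically multiplicative, and hence asymptotically contractive.

Let $\Phi=\Psi_nD_\delta\Lambda_L$, where first $n\to\infty$, then $\delta\to0$, and then $L\to\infty$. This net is asymptotically contractive and satisfies (T1). Explicitly,
\[ \Phi(t^me_{ij}\otimes\lambda(f))=\delta\sum_{s\in I_i,\ s'\in I_j}(\beta(s)\beta(s'))^{m/2}
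\int_Nf(g_{s-s'}w)\,\overline{\chi(g_{-s'}wg_{s'})}^{\,n}\,\lambda(g_{s-s'}w)\,dw. \]
This has the form $\lambda(f\sigma)$ for a Radon measure $\sigma$ not depending on $f$, so (T2) holds exactly. As $\chi^n\to\infty$ in $\widehat N$, we have $\gamma_n(F)\to0$ strictly in $M(\C)$, which gives (T3).

It remains to find the states. As $H$ is abelian, each of its characters is a locally uniform limit of states in $A(H)$, and these extend to vector states of $VN(G)$. So there are unit vectors $\zeta_n\in L^2(G)$ with $\|\lambda(\iota(w))\zeta_n-\chi(w)^n\zeta_n\|\leq1/n$ for $|w|\leq n$. Then $\iota_*(\gamma_n(F))\zeta_n-\one(F)\zeta_n\to0$ for all $F\in C^*(N)$. Together with (\ref{eq:apart}), this shows that the vectors $\zeta_{n,s}=\iota_*(\lambda_s)\zeta_n$, for $s\in I$, are asymptotically orthonormal. It also shows that $\iota_*\Psi_n(e_{ss'}\otimes F)$ asymptotically sends $\zeta_{n,s'}$ to $\one(F)\zeta_{n,s}$, and the other vectors $\zeta_{n,s''}$ to zero.

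Let $J=I_0\cap[-\sqrt L,\sqrt L]$, let $\omega$ be the vector state given by the normalisation of $\sum_{s\in J}\zeta_{n,s}$, and let $v=\omega\circ\iota$. Taking the three limits in turn,
\begin{align*}
v\big(\Phi(t^2e_{00}\otimes\lambda(f))\big)&\longrightarrow\frac{\delta}{|J|}\sum_{s,s'\in J}\beta(s)\beta(s')\one(F_{s-s'})\\
&\longrightarrow\frac1{2\sqrt L}\iint_{[-\sqrt L,\sqrt L]^2}\beta(s)\beta(s')\one(F_{s-s'})\,ds\,ds'
\longrightarrow\int\one(F_s)\,ds=\one(\lambda(f)).
\end{align*}
This is (T4), and Lemma~\ref{lem:cut} completes the proof.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $G$ has no open abelian subgroup]
Suppose first that $G$ has a compact subgroup $K$ with no open abelian subgroup. By Moore's theorem, \cite{moore}, $K$ has irreducible representations $\pi_n$ with $d_{\pi_n}\to\infty$. The quotient $K/\bigcap_n\ker\pi_n$ is second countable, so has an incompatible family by Propositions~\ref{prop:compact} and~\ref{prop:tower}. Lemma~\ref{lem:lift} carries this family to $K$, and (\ref{eq:sub}) carries it to $G$.

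In general we use Iwasawa's local splitting theorem, see \cite{hm}. It provides a compact subgroup $K\subseteq G$, a simply connected Lie group $L$, and a continuous open homomorphism $K\times L\to G$ with discrete kernel. We may now assume that $K$ has an open abelian subgroup, and then $L$ cannot be abelian. Let $\mathfrak s$ be a non-abelian subalgebra of least dimension in the Lie algebra of $L$, and let $S$ be the corresponding simply connected group. The resulting homomorphism $\iota:S\to G$ has discrete kernel, and hence non-abelian image.

If $\mathfrak s$ is solvable, then it has an ideal of codimension one, which is abelian by minimality. So $S=\mathbb R^d\rtimes\mathbb R$, and Propositions~\ref{prop:solv} and~\ref{prop:tower} apply. Otherwise $\mathfrak s$ is simple, by Levi's theorem and minimality. It is of compact type, as otherwise the Iwasawa decomposition would give a non-abelian solvable subalgebra. So $\iota(S)$ is compact, connected and non-abelian, and the first paragraph applies.
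\end{proof}

\section{Free groups}\label{sec:free}

By (\ref{eq:sub}), it remains to treat $G=\mathbb F_2$, with generators $a,b$. We now write $\C=C^*_r(\mathbb F_2)$, which is simple by Powers's theorem, \cite{powers}. We identify $VN(\langle a\rangle)$ with $L^\infty(\mathbb T)$, so that its intersection with $\wap(\widehat G)$ is $C(\mathbb T)$.

Let $\|z\|_o=\sup\{|\ip{z}{uv}|:u,v\in A(G),\ \|u\|,\|v\|\leq1\}$ be the norm of the orbit map of $z$. A $\|\cdot\|_o$-limit of members of $\wap(\widehat G)$ is again a member. This norm is dominated by the operator norm, and is unchanged by taking adjoints or by multiplying on either side by some $\lambda(g)$. Writing $\ip{z}{uv}=(\Delta(z)(\xi\otimes\eta)|\xi'\otimes\eta')$, the Cauchy--Schwarz inequality shows that it is monotone on positive elements, and that
\begin{equation}\label{eq:cs}
\|Pz\|_o\leq\|P\|_o^{1/2}\|z\|\qquad(P\text{ a projection in }VN(G)).
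\end{equation}
We obtain small elements from radial functions, which were used in a related way by Losert, \cite{losert}.

\begin{lemma}\label{lem:small}
Let $k\in\C$ be positive and non-zero, and let $\delta>0$. There is a non-zero positive $d\in\overline{k\C k}$ whose support projection $P$ satisfies $\|P\|_o\leq\delta$.
\end{lemma}
\begin{proof}
By Haagerup's inequality, \cite{haagerup}, the restriction of $u\in A(G)$ to the words of length $l$ has $\ell^2$-norm at most $(l+1)\|u\|$. There are at least $3^l$ such words. So a finitely supported radial function $f$ satisfies
\[ \|\lambda(f)\|_o\leq\|f\|_2\sum_{l\geq0}(l+1)^23^{-l/2}. \]
Let $h=\lambda(a)+\lambda(a)^*+\lambda(b)+\lambda(b)^*$ and $q_n=(h/\|h\|)^{2n}$. Each $q_n$ is radial, positive and of norm one. The spectral measure of $h$ with respect to the trace has no atoms, \cite{kesten}, so $\|q_n\|_2\to0$ and hence $\|q_n\|_o\to0$. By approximating $c$ from the group algebra, we see that $\|cq_nc^*\|_o\to0$ for every $c\in\C$.

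By simplicity, $1=\sum_{i=1}^mc_i^*k^2c_i$ for some $c_i\in\C$. So for each $n$, one of the elements $kc_iq_nc_i^*k$ has norm at least $1/m$. Normalising, for large $n$ we get a positive $q\in k\C k$ of norm one with $\|q\|_o\leq\delta/2$. Take $d=(2q-1)_+$, whose support projection is at most $2q$.
\end{proof}

The second ingredient is an instance of excision of a state, compare \cite{aap}.

\begin{lemma}\label{lem:move}
Let $d\in\C$ be positive and non-zero, with support projection $P$. There is an open arc $U$ about $1\in\mathbb T$ such that every positive $f\in C(\mathbb T)$ supported in $U$ equals $x^*x$ for some $x\in\C$ with $Px=x$.
\end{lemma}
\begin{proof}
Let $\varphi$ be the state of $\C$ given by the conditional expectation onto $C(\mathbb T)$ followed by evaluation at $1$. We claim that $\|1_U(c-\varphi(c))1_U\|\to0$ for each $c\in\C$, as $U$ shrinks to $1$. It suffices to take $c=\lambda(g)$, and the case $g\in\langle a\rangle$ is clear. Otherwise $a$ and $g$ do not commute, so the elements $a^iga^{-i}$ are free generators of a free group. By Haagerup's inequality, $c_m=m^{-1}\sum_{i=1}^m\lambda(a^iga^{-i})$ has norm at most $2/\sqrt m$. For fixed $m$ we have $\|1_U(c-c_m)1_U\|\to0$, and the claim follows.

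The GNS representation of $\varphi$ is faithful, so there is $z\in d\C$ with $\varphi(z^*z)=1$. Choose $U$ with $1_Uz^*z1_U\geq\frac121_U$. Given $f$, let $c=zf^{1/2}$ have polar decomposition $V|c|$. Then $c^*c\geq f/2$, so $f^{1/2}\in\overline{|c|\C}$. Hence $x=Vf^{1/2}$ lies in $\C$ and has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\mathbb F_2$]
Apply Lemma~\ref{lem:small} to a sequence of functions in $C(\mathbb T)$ with disjoint supports in the left half of the circle. We obtain non-zero positive $d_n\in\C$ whose support projections $P_n$ are mutually orthogonal, are dominated by the indicator function of that half, and satisfy $\|P_n\|_o\leq4^{-n}$.

Recursively choose arcs $U_n$ in the right half of the circle, shrinking to $1$, with $U_n$ as in Lemma~\ref{lem:move} for $d_n$. At the same time choose continuous $w_n:\mathbb T\to[0,1]$, supported in $U_n$ and equal to one on a neighbourhood of $\overline{U_{n+1}}$. Then $f_n=w_n-w_{n+1}$ is positive, and equals one on a non-empty open subset of $U_n$. Take $x_n\in\C$ with $x_n^*x_n=f_n$ and $P_nx_n=x_n$.

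The $x_n$ have orthogonal ranges, and $\sum_nf_n=w_1$ almost everywhere. So for $\epsilon\in\Sigma$ the series $x=x_\epsilon=\sum_n\epsilon_nx_n$ converges strongly, and $x^*x=w_1\in\C$. As $w_1P_n=0$ for all $n$, we have $x^2=0$. Thus each non-zero word in $x$ and $x^*$ has one of the forms $c$, $xc$, $cx^*$ or $xcx^*$, with $c\in\C$. If $x^{(m)}\in\C$ is the $m$th partial sum, then (\ref{eq:cs}) gives
\[ \|(x-x^{(m)})z\|_o\leq2^{-m}\|z\|,\qquad\|z(x-x^{(m)})^*\|_o\leq2^{-m}\|z\|\qquad(z\in VN(G)). \]
So each word is a $\|\cdot\|_o$-limit of members of $\C$, and $C^*(x)\subseteq\wap(\widehat G)$.

For $\epsilon\neq\epsilon'$, the function $x_\epsilon^*x_{\epsilon'}=\sum_n\epsilon_n\epsilon_n'f_n\in L^\infty(\mathbb T)$ takes each of the values $1$ and $-1$ on open sets arbitrarily close to $1$. It is therefore not in $C(\mathbb T)$, and so not in $\wap(\widehat G)$.
\end{proof}

\section{Questions for further study}

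Our arguments decide the conditions of Theorem~\ref{thm:class} for every locally compact group, except for the non-amenable groups which have an open abelian subgroup and no discrete copy of $\mathbb F_2$. We have not settled that class. It is tied to an old problem: if $A(G)$ is Arens regular, then $\wap(\widehat G)=VN(G)$ is trivially a $C^*$-algebra. So a complete answer has to take account of whether this can happen for an infinite group; see \cite[Section~5]{lu} for a recent discussion. Arens regularity forces $G$ to be discrete, which suggests asking whether Theorem~\ref{thm:class} holds for all non-discrete groups.

It would also be interesting to know for which discrete quantum groups a greatest $C^*$-subalgebra exists. Step~4 in the proof of Proposition~\ref{prop:tower} relies on the commutativity of $A(S)$, so our construction does not carry over directly.

\begin{thebibliography}{99}

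\bibitem{aap} C.\,A. Akemann, J. Anderson, G.\,K. Pedersen, ``Excising states of $C^*$-algebras'', \emph{Canad. J. Math.} 38 (1986) 1239--1260.

\bibitem{arveson} W. Arveson, ``Notes on extensions of $C^*$-algebras'', \emph{Duke Math. J.} 44 (1977) 329--355.

\bibitem{ce} M.-D. Choi, E.\,G. Effros, ``The completely positive lifting problem for $C^*$-algebras'', \emph{Ann. of Math.} 104 (1976) 585--609.

\bibitem{chou} C. Chou, ``Weakly almost periodic functions and almost convergent functions on a group'', \emph{Trans. Amer. Math. Soc.} 206 (1975) 175--200.

\bibitem{ch} A. Connes, N. Higson, ``D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante'', \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 311 (1990) 101--106.

\bibitem{daws} M. Daws, ``Non-commutative separate continuity and weakly almost periodicity for Hopf von Neumann algebras'', \emph{J. Funct. Anal.} 269 (2015) 683--704.

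\bibitem{dawswap} M. Daws, ``Characterising weakly almost periodic functionals on the measure algebra'', \emph{Studia Math.} 204 (2011) 213--234.

\bibitem{dr} C.\,F. Dunkl, D.\,E. Ramirez, ``Weakly almost periodic functionals on the Fourier algebra'', \emph{Trans. Amer. Math. Soc.} 185 (1973) 501--514.

\bibitem{eymard} P. Eymard, ``L'alg\`ebre de Fourier d'un groupe localement compact'', \emph{Bull. Soc. Math. France} 92 (1964) 181--236.

\bibitem{fke} R. Faal, A.\,A. Khosravi, H.\,R. Ebrahimi Vishki, ``Noncommutative weak almost periodicity and left uniform continuity over locally compact quantum groups'', arXiv:2611.07168.

\bibitem{gran} E.\,E. Granirer, ``Weakly almost periodic and uniformly continuous functionals on the Fourier algebra of any locally compact group'', \emph{Trans. Amer. Math. Soc.} 189 (1974) 371--382.

\bibitem{gran2} E.\,E. Granirer, ``Density theorems for some linear subspaces and some $C^*$-subalgebras of $VN(G)$'', in \emph{Symposia Mathematica} XXII (1977) 61--70.

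\bibitem{haagerup} U. Haagerup, ``An example of a non nuclear $C^*$-algebra, which has the metric approximation property'', \emph{Invent. Math.} 50 (1979) 279--293.

\bibitem{herz} C. Herz, ``Harmonic synthesis for subgroups'', \emph{Ann. Inst. Fourier} 23 (1973) 91--123.

\bibitem{hm} K.\,H. Hofmann, S.\,A. Morris, ``Iwasawa's local splitting theorem for pro-Lie groups'', \emph{Forum Math.} 20 (2008) 607--629.

\bibitem{hu} Z. Hu, ``Open subgroups of $G$ and almost periodic functionals on $A(G)$'', \emph{Proc. Amer. Math. Soc.} 128 (2000) 2473--2478.

\bibitem{kesten} H. Kesten, ``Symmetric random walks on groups'', \emph{Trans. Amer. Math. Soc.} 92 (1959) 336--354.

\bibitem{klv} E. Knill, R. Laflamme, L. Viola, ``Theory of quantum error correction for general noise'', \emph{Phys. Rev. Lett.} 84 (2000) 2525--2528.

\bibitem{lu} A.\,T.-M. Lau, A. \"Ulger, ``Small-2 sets are Riesz sets'', arXiv:2606.30570.

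\bibitem{losert} V. Losert, ``The centre of the bidual of Fourier algebras (discrete groups)'', arXiv:1605.04523.

\bibitem{moore} C.\,C. Moore, ``Groups with finite dimensional irreducible representations'', \emph{Trans. Amer. Math. Soc.} 166 (1972) 401--410.

\bibitem{powers} R.\,T. Powers, ``Simplicity of the $C^*$-algebra associated with the free group on two generators'', \emph{Duke Math. J.} 42 (1975) 151--156.

\bibitem{runde} V. Runde, ``Uniform continuity over locally compact quantum groups'', \emph{J. Lond. Math. Soc. (2)} 80 (2009) 55--71.

\bibitem{rundefac} V. Runde, ``Factorization of completely bounded maps through reflexive operator spaces with applications to weak almost periodicity'', \emph{J. Math. Anal. Appl.} 385 (2012) 477--484.

\end{thebibliography}
\end{document}
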